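# A first-order recurrence for the Clebsch–Gordan coefficients of rank-one Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Ram used the double affine Hecke algebra to expand the products $E_{\pm\ell}P_m$ and $P_\ell P_m$ of type $SL_2$ Macdonald polynomials. We give a short proof of their theorem directly from the defining sums. Writing one product in two ways shows that each coefficient is an explicit multiple of a *single* earlier coefficient, and the product formulas follow. The proof quotes no outside result, and Rogers' linearization formula is one of its consequences. We also obtain factorized formulas for all products $E_kE_m$ of two nonsymmetric polynomials.

## 1. Introduction

### 1.1. The theorem

As in [BR], let $q,t\in\mathbb C^\times$ satisfy $q^at^b\neq1$ for all integers $(a,b)\ne(0,0)$, or let $q,t$ be indeterminates. Put

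$$
(z)_j=\prod_{i=0}^{j-1}(1-zq^i),\qquad g_j=\frac{(t)_j}{(q)_j},\qquad
\begin{bmatrix}m\\ j\end{bmatrix}=\frac{g_j\,g_{m-j}}{g_m},
$$

with $g_j=0$ for $j<0$. The symmetric and nonsymmetric Macdonald polynomials of type $SL_2$ are given, for $m\ge0$, by

$$
P_m=\sum_{j=0}^m\begin{bmatrix}m\\ j\end{bmatrix}x^{m-2j},
$$

$$
E_{-m}=\sum_{j=0}^m\begin{bmatrix}m\\ j\end{bmatrix}\frac{1-tq^j}{1-tq^m}\,x^{m-2j},\qquad
E_{m+1}=\sum_{j=0}^m\begin{bmatrix}m\\ j\end{bmatrix}\frac{q^j-tq^m}{1-tq^m}\,x^{m+1-2j}.
$$

These are the formulas of [BR, §2.1], with the last sum written in reverse order.

For $\ell\ge1$, $m\ge0$ and $0\le j\le\ell$, write $n=\ell+m-2j$ and define

$$
c_j^{(\ell)}=\begin{bmatrix}\ell\\ j\end{bmatrix}\frac{(q^{m-j+1})_j\,(t^2q^{n})_j}{(tq^{m-j})_j\,(tq^{n+1})_j},
$$

$$
a_j^{(\ell)}=c_j^{(\ell)}\,\frac{1-q^{\ell-j}}{1-q^\ell}\cdot\frac{1-tq^{n+j}}{1-tq^{n}},\qquad
b_{\ell-j}^{(\ell)}=c_j^{(\ell)}\,q^{\ell-j}\,\frac{1-q^{j}}{1-q^\ell}\cdot\frac{1-tq^{m-j}}{1-t^2q^{n}}.
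$$

These are the values at $Y^{-2}=tq^m$ of the rational functions $C_j^{(\ell)}$, $A_j^{(\ell)}$, $B_{\ell-j}^{(\ell)}$ of [BR, §6.1]. All three vanish when $j>m$. Terms with zero coefficient are omitted from sums, so no $P_n$ with $n<0$ occurs.

**Theorem** ([BR, Theorem 6.2]). *For $\ell\ge1$ and $m\ge0$,*

$$
E_\ell P_m=\sum_{j=0}^{\ell-1}\Big(a_j^{(\ell)}E_{m+\ell-2j}+b_j^{(\ell)}E_{-m+\ell-2j}\Big),\tag{I}
$$

$$
E_{-\ell}P_m=\sum_{j=0}^{\ell}\Big(t\,b_j^{(\ell+1)}E_{m-\ell+2j}+a_j^{(\ell+1)}E_{-m-\ell+2j}\Big),\tag{II}
$$

$$
P_\ell P_m=\sum_{j=0}^{\ell}c_j^{(\ell)}P_{m+\ell-2j}.\tag{III}
$$

*Formula* (II) *also holds for $\ell=0$.*

### 1.2. Previous work

Formula (III) is Rogers' linearization formula for the continuous $q$-ultraspherical polynomials [Ro]. Rogers proved it by induction. The standard induction uses the three-term recurrence and requires checking a four-term identity among the proposed coefficients. Other proofs are due to Bressoud [Br], Rahman [Ra] and Gasper [Ga]. The formula is also the two-variable case of Macdonald's Pieri rule [M1, VI (6.24)].

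Yip [Y] expanded $E_\mu P_\lambda$ and $P_\mu P_\lambda$ as sums over alcove walks, for all reduced root systems. For $E_\ell P_m$ her sum has $2\cdot3^{\ell-1}$ terms. The closed forms (I) and (II) are due to Bhattacharya and Ram, and theirs is the only earlier proof I know. It occupies §§3–6 of [BR] and has four stages:

1. develop normalized intertwiners in a localized double affine Hecke algebra;
2. derive a Pascal-type recurrence for operator coefficients, each a sum of two earlier terms;
3. verify that a product formula, found with computer assistance, satisfies that recurrence;
4. convert the operator identities into polynomial identities.

For two nonsymmetric factors, Baratta [Ba] treats multiplication by a variable. Yip [Y, Remark 4.5] notes that a general product can in principle be computed as a sum over pairs of paths.

### 1.3. What is new

The main new ingredient is the first-order recurrence (8) below. It has one term on each side, so iterating it *produces* the coefficients as products, and nothing has to be guessed.

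The resulting proof of (I)–(III) uses no Hecke algebra, orthogonality, summation theorem or Pieri rule. Two product coefficients are added only once, in the last line of the deduction of (III).

The method also gives every structure constant of the basis $\{E_k\}$ in factorized form (§3). I have not found these formulas in the literature.

Lemmas 1 and 2 are standard facts from Cherednik's theory [C], [M2, Ch. 6]. We prove both from the defining sums.

## 2. Proof of the theorem

Call a Laurent polynomial $f$ *symmetric* if $f(x)=f(x^{-1})$. The $P_m$ form a basis of the symmetric Laurent polynomials. The sequence $E_0,E_1,E_{-1},E_2,\dots$ is unitriangular with respect to $1,x,x^{-1},x^2,\dots$, so it is a basis of all Laurent polynomials. Write $[E_r]F$ for the coefficient of $E_r$ in $F$.

Fix a square root $p$ of $q$, adjoining it if necessary, and put

$$
Q_m(x)=p^mP_m(x/p)=\sum_{j=0}^m\begin{bmatrix}m\\ j\end{bmatrix}q^jx^{m-2j}.
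$$

For $j\in\mathbb Z$ put

$$
h_j=(1-q^j)\,g_j=(1-tq^{j-1})\,g_{j-1}.
$$

Thus $h_j=0$ exactly when $j\le0$.

### Step 1. Linear relations

**Lemma 1.** *For $m\ge0$,*

$$
P_m-tQ_m=(1-tq^m)E_{-m},\qquad Q_m-q^mP_m=(1-q^m)E_m,\tag{1}
$$

$$
Q_m-tq^mP_m=(1-tq^m)\,x^{-1}E_{m+1},\qquad P_m-Q_m=(1-q^m)\,x^{-1}E_{1-m}.\tag{2}
$$

*Proof.* The two identities on the left are the definitions of $E_{-m}$ and $E_{m+1}$. The two on the right read $0=0$ when $m=0$. For $m\ge1$, the two expressions for $h$ give

$$
g_m(Q_m-q^mP_m)=\sum_{i+j=m}h_ig_jq^jx^{i-j}=x\,g_{m-1}(Q_{m-1}-tq^{m-1}P_{m-1})=h_mE_m,
$$

$$
g_m(P_m-Q_m)=\sum_{i+j=m}g_ih_jx^{i-j}=x^{-1}g_{m-1}(P_{m-1}-tQ_{m-1})=h_m\,x^{-1}E_{1-m}.
$$

Divide by $g_m$. ∎

With $\rho_m=(1-q^m)/(1-tq^m)$, solving (1) and (2) for $P_m$ and $Q_m$ gives

$$
\begin{aligned}
P_m&=E_{-m}+t\rho_mE_m, & Q_m&=q^mE_{-m}+\rho_mE_m,\\
xP_m&=E_{m+1}+\rho_mE_{1-m},\qquad & xQ_m&=E_{m+1}+tq^m\rho_mE_{1-m}.
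\end{aligned}\tag{3}
$$

### Step 2. Two linear maps

Let $\epsilon(k)=1$ for $k>0$ and $\epsilon(k)=0$ for $k\le0$. Define linear maps $Y$ and $\tau$ on Laurent polynomials by

$$
YE_k=p^{-k}t^{-\epsilon(k)}E_k,\qquad \tau E_k=t^{1-\epsilon(k)}E_{1-k}\qquad(k\in\mathbb Z).
$$

**Lemma 2.** *If $f$ is symmetric and $F$ is any Laurent polynomial, then*

$$
Y(fF)=f(x/p)\,Y(F),\qquad \tau(fF)=f\,\tau(F).
$$

*Proof.* Apply $Y$ and $\tau$ to the left column of (3), recalling that $\rho_0=0$, $E_0=1$ and $E_1=x$:

$$
\begin{aligned}
Y(P_m)&=p^{-m}Q_m=P_m(x/p)\,Y(1), & \tau(P_m)&=txP_m=P_m\,\tau(1),\\
Y(xP_m)&=t^{-1}p^{-m-1}xQ_m=P_m(x/p)\,Y(x),\qquad & \tau(xP_m)&=P_m=P_m\,\tau(x).
\end{aligned}
$$

So the lemma holds for all symmetric $f$ when $F=1$ or $F=x$.

Every $F$ has the form $f_0+xf_1$ with $f_0,f_1$ symmetric, because $x^{-1}=P_1-x$ and $x^2=P_1x-1$. Applying the two known cases to $F=f_0+xf_1$ and to $fF=ff_0+x\,ff_1$ gives the general case. ∎

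Take $f=P_m$ and $F=E_k$, and extract the coefficient of $E_r$. The identity for $Y$ gives

$$
[E_r](E_kQ_m)=p^{\,k+m-r}\,t^{\epsilon(k)-\epsilon(r)}\,[E_r](E_kP_m).\tag{4}
$$

Thus *replacing $P_m$ by $Q_m$ only multiplies each coefficient by a monomial*. For $k\ge1$, the identity for $\tau$ gives

$$
E_{1-k}P_m=\tau(E_kP_m),\qquad\text{so}\qquad [E_r](E_{1-k}P_m)=t^{\epsilon(r)}\,[E_{1-r}](E_kP_m).\tag{5}
$$

### Step 3. The recurrence

For $\ell\ge1$ and $m\ge0$ put

$$
N_r(\ell,m)=h_\ell\,g_m\,[E_r](E_\ell P_m).
$$

The product $E_\ell P_m$ equals $x^{\ell+m}$ plus a combination of monomials $x^r$ with $|r|\le\ell+m-2$ and $r\equiv\ell+m \pmod 2$. By triangularity, it equals $E_{\ell+m}$ plus a combination of the $E_r$ with $r$ in that same set. The next proposition therefore covers every coefficient that can be nonzero.

**Proposition 3.** *Let $\ell\ge1$, $m\ge0$ and $n=\ell+m-2j$. Then*

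$$
N_n(\ell,m)=g_j\,h_{\ell-j}\,g_{m-j}\,\frac{(t^2q^n)_j}{(tq^n)_j}\qquad(j\ge0,\ n\ge1),\tag{6}
$$

$$
N_{-n}(\ell,m)=q^{\ell-j}\,h_j\,g_{\ell-j}\,h_{m-j+1}\,\frac{(t^2q^{n+1})_{j-1}}{(tq^{n+1})_j}\qquad(j\ge1,\ n\ge0).\tag{7}
$$

*Proof.* For $j=0$, formula (6) says that $E_{\ell+m}$ has coefficient $1$, which we have just seen. For $m=0$ and $j\ge1$, both formulas read $0=0$, since $g_{-j}=h_{1-j}=0$. So let $m,j\ge1$ and use induction on $\ell+m$.

Consider the product $h_\ell h_m\,x^{-1}E_\ell E_{1-m}$. By (2), the factor $x^{-1}$ can be absorbed into either $E_{1-m}$ or $E_\ell$. Hence

$$
h_\ell\,g_m\,E_\ell\,(P_m-Q_m)=h_m\,g_{\ell-1}\,E_{1-m}\,(Q_{\ell-1}-tq^{\ell-1}P_{\ell-1}).
$$

Take the coefficient of $E_r$. Use (4) on both sides, and then (5) on the right. This gives

$$
\boxed{\;\big(1-t^{1-\epsilon(r)}p^{\,\ell+m-r}\big)\,N_r(\ell,m)=\big(p^{\,\ell-m-r}-t^{1+\epsilon(r)}q^{\ell-1}\big)\,N_{1-r}(m,\ell-1).\;}\tag{8}
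$$

Suppose $r=n\ge1$. By induction, $N_{1-n}(m,\ell-1)$ is given by (7) with $(\ell,m,j,n)$ replaced by $(m,\ell-1,j,n-1)$. So (8) reads

$$
N_n(\ell,m)=\frac{q^{j-m}(1-t^2q^{n+j-1})}{1-q^j}\cdot q^{m-j}\,h_j\,g_{m-j}\,h_{\ell-j}\,\frac{(t^2q^{n})_{j-1}}{(tq^{n})_j}.
$$

This is (6), because $h_j=(1-q^j)g_j$.

Suppose $r=-n\le0$. By induction, $N_{n+1}(m,\ell-1)$ is given by (6) with $(\ell,m,j,n)$ replaced by $(m,\ell-1,j-1,n+1)$. So (8) reads

$$
N_{-n}(\ell,m)=\frac{q^{\ell-j}(1-tq^{j-1})}{1-tq^{n+j}}\cdot g_{j-1}\,h_{m-j+1}\,g_{\ell-j}\,\frac{(t^2q^{n+1})_{j-1}}{(tq^{n+1})_{j-1}}.
$$

This is (7), because $h_j=(1-tq^{j-1})g_{j-1}$. ∎

### Step 4. The three formulas

We keep the notation $n=\ell+m-2j$.

**Proof of (I).** We have $(q^{m-j+1})_j/(tq^{m-j})_j=g_{m-j}/g_m$, both sides being zero for $j>m$. Therefore

$$
g_\ell\,g_m\,c_j^{(\ell)}=g_j\,g_{\ell-j}\,g_{m-j}\,\frac{(t^2q^n)_j}{(tq^{n+1})_j}.
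$$

By the definitions of $a$ and $b$, the right side of (6) is $h_\ell g_m\,a_j^{(\ell)}$ and the right side of (7) is $h_\ell g_m\,b_{\ell-j}^{(\ell)}$.

The right side of (6) vanishes unless $j\le\min(\ell-1,m)$, which forces $n\ge1$. The right side of (7) vanishes unless $j\le\min(\ell,m)$, which forces $n\ge0$. Also $a^{(\ell)}_\ell=b^{(\ell)}_\ell=0$. Thus

$$
E_\ell P_m=\sum_{j=0}^{\ell}\Big(a_j^{(\ell)}E_{n}+b_{\ell-j}^{(\ell)}E_{-n}\Big),\tag{9}
$$

where every nonzero $a$-term has $n\ge1$ and every nonzero $b$-term has $n\ge0$. Replacing $j$ by $\ell-j$ in the $b$-terms gives (I).

**Proof of (II).** By (5), $E_{-\ell}P_m=\tau(E_{\ell+1}P_m)$ for $\ell\ge0$. Expand $E_{\ell+1}P_m$ by (I). In the nonzero $a$-terms, $\tau$ sends $E_{m+\ell+1-2j}$ to $E_{-m-\ell+2j}$. In the nonzero $b$-terms, it sends $E_{-m+\ell+1-2j}$ to $tE_{m-\ell+2j}$. This is (II).

**Proof of (III).** By Lemma 2, the map $\sigma(F)=F+x^{-1}\tau(F)$ commutes with multiplication by $P_m$. By (1) and (2),

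$$
\sigma E_k=P_k\quad(k\ge1),\qquad \sigma E_{-k}=\frac{1-t^2q^k}{1-tq^k}\,P_k\quad(k\ge0).
$$

Applying $\sigma$ to (9) gives

$$
P_\ell P_m=\sum_{j=0}^{\ell}c_j^{(\ell)}\,
\frac{(1-q^{\ell-j})(1-tq^{n+j})+(q^{\ell-j}-q^\ell)(1-tq^{m-j})}{(1-q^\ell)(1-tq^n)}\,P_n .
$$

The numerator expands to $1-q^\ell-tq^n+tq^{n+\ell}$, which equals the denominator. This proves (III) and completes the proof of the theorem. ∎

## 3. Products of two nonsymmetric polynomials

**Corollary 4.** *For $\ell,m\ge1$,*

$$
E_\ell E_m=\sum_{j=0}^{\ell-1}\left(\frac{q^j-q^m}{1-q^m}\,a_j^{(\ell)}E_{m+\ell-2j}-\frac{q^m(1-tq^j)}{1-q^m}\,b_j^{(\ell)}E_{-m+\ell-2j}\right),
$$

$$
E_\ell E_{-m}=\sum_{j=0}^{\ell-1}\left(\frac{1-tq^j}{1-tq^m}\,a_j^{(\ell)}E_{m+\ell-2j}+\frac{1-t^2q^{m+j}}{1-tq^m}\,b_j^{(\ell)}E_{-m+\ell-2j}\right),
$$

$$
E_{-\ell}E_{-m}=\sum_{j=0}^{\ell}\left(\frac{t(1-q^{-j})}{1-tq^m}\,b_j^{(\ell+1)}E_{m-\ell+2j}+\frac{1-tq^{m-j}}{1-tq^m}\,a_j^{(\ell+1)}E_{-m-\ell+2j}\right).
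$$

*Proof.* Let $w=p^{\,k+m-r}t^{\epsilon(k)-\epsilon(r)}$. By (1) and (4),

$$
[E_r](E_kE_m)=\frac{w-q^m}{1-q^m}\,[E_r](E_kP_m),\qquad
[E_r](E_kE_{-m})=\frac{1-tw}{1-tq^m}\,[E_r](E_kP_m).
$$

For $k=\ell$, we have $w=q^j$ on the nonzero $a$-terms of (I) and $w=tq^{m+j}$ on its nonzero $b$-terms. For $k=-\ell$, we have $w=t^{-1}q^{-j}$ on the nonzero $b$-terms of (II) and $w=q^{m-j}$ on its nonzero $a$-terms. ∎

Since $E_0=1$, this is the complete multiplication table of the basis $\{E_k\}$.

## 4. Relation to the Hecke operators

This section is not needed for the proof. It identifies our maps with the usual operators.

In the polynomial representation of [BR, §3.2], with $q^{1/2}=p$, the operator $T_1$ commutes with multiplication by symmetric polynomials, and

$$
T_1(1)=t^{1/2},\qquad T_1(x)=t^{-1/2}x^{-1},\qquad (T_\pi F)(x)=F(p/x).
$$

So $t^{-1/2}T_\pi T_1$ and $t^{1/2}xT_1$ satisfy the two identities of Lemma 2. They also agree with $Y$ and $\tau$, respectively, on $1$ and $x$. Hence

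$$
Y=t^{-1/2}T_\pi T_1,\qquad \tau=t^{1/2}xT_1,\qquad \sigma=1+t^{1/2}T_1.
$$

Up to scalars, these are Cherednik's operator, the intertwiner $\tau_\pi^\vee$ and the symmetrizer $\mathbf 1_0$. In particular, Lemma 2 shows that the explicit sums $E_k$ are the monic eigenfunctions of Cherednik's operator, whose eigenvalues are distinct. The proof is therefore also complete if the $E_k$ are defined as those eigenfunctions.
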